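\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sort}{\mathsf{Sort}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Skip}{\mathsf{Skip}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ct}{\tilde c}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title{Cataland by degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

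\begin{abstract}
C.~Stump, H.~Thomas, and N.~Williams showed that the Fu\ss--Catalan noncrossing partitions, clusters, and sortable elements of a finite Coxeter system are in natural bijection and carry isomorphic lattice structures. We give a short proof of both results. The sign of the Euler form attaches a degree to a pair of colored roots, and this degree is invariant under the Cambrian recurrence. Noncrossing partitions, clusters, inversion sets, and flips all have one-line descriptions in terms of it. The proof assumes only textbook facts about Coxeter groups and Artin monoids. In particular, it does not assume the case $m=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview}
Fix a finite Coxeter system $(W,S)$ and a Coxeter element~$c$. N.~Reading introduced $c$-sortable elements to link noncrossing partitions with clusters~\cite{Rea07a}, and proved that they form a sublattice of the weak order~\cite{Rea07b}. His bijections were later expressed through skip sets~\cite{RS11} and root configurations~\cite{CLS14,PS15}.

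\heading{The parameter $m$}
D.~Armstrong defined $m$-noncrossing partitions for all finite~$W$~\cite{Arm09}, and S.~Fomin and N.~Reading defined $m$-clusters~\cite{FR05}. In crystallographic types, A.~Buan, I.~Reiten, and H.~Thomas matched these two families using derived categories~\cite{BRT12}. C.~Stump, H.~Thomas, and N.~Williams then found the third family in the positive Artin monoid and related all three in every type~\cite{STW}.

\heading{Later work}
C.~Chenevi\`ere, W.~Fang, and C.~Henriet build on~\cite{STW} to give a comparison criterion for the resulting lattices~\cite{CFH25}. N.~Reading and T.~Thummar realize these lattices as meet-quotients~\cite{RT26}. They recover closure under joins using tools from~\cite{STW}, and do not reprove closure under meets.

\subsection{Summary of results}
We reprove the two main theorems of~\cite{STW}. The definitions are recalled below; $\Delta$ denotes the longest element of~$W$, viewed in the Artin monoid, and $m$ is any nonnegative integer.

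\begin{maintheorem}[{\cite[Sections~5.7 and~6.8]{STW}}]\label{thm:A}
The explicit, uniformly defined maps of Definition~\ref{def:maps} are bijections
\[
\NC^{(m)}(W,c)\ \xleftarrow{\ \Skip\ }\ \Sort^{(m)}(W,c)\ \xrightarrow{\ \Cl\ }\ \Asso^{(m)}(W,c).
\]
They are natural, that is, they respect the Cambrian recurrence. The composite $\Skip\circ\Cl^{-1}$ sends a cluster to its root configuration.
\end{maintheorem}

\begin{maintheorem}[{\cite[Sections~5.7, 6.6, and~6.8]{STW}}]\label{thm:B}
$\Sort^{(m)}(W,c)$ is a sublattice of the weak order on $[e,\Delta^m]$. The maps $\Skip$ and $\Cl$ are isomorphisms from this lattice to the increasing flip posets of $\NC^{(m)}(W,c)$ and of $\Asso^{(m)}(W,c)$.
\end{maintheorem}

\heading{Bijections}
We first leave $m$ unbounded, so that the Cambrian recurrence becomes an exact decomposition of each family. Section~\ref{sec:degree} attaches a degree $d(x,y)$ to certain pairs of colored roots. A noncrossing partition is a set of $|S|$ colored roots with no nonnegative degree between distinct members, and a cluster is one with no negative degree. The recurrences, and so the bijections, are then immediate. The bound~$m$ is restored at the end by looking at a single letter.

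\heading{Cambrian lattices}
The degree also computes the inversion set and the cluster of a sortable element from its skip set (Proposition~\ref{prop:dual}). This reduces the lattice theory to the computation of one join (Proposition~\ref{prop:join}).

\heading{What is no longer needed}
The proof in~\cite{STW} imports D.~Speyer's theorem on the sorting word of the longest element~\cite{Spe09}, the shellability theorem of~\cite{ABW07}, and the $m=1$ theory of reflection orders, aligned elements, joins, and skips from~\cite{Rea07b,RS11}. It then characterizes sortable elements by their Garside normal forms, and follows these forms through parabolic projections and joins by two long inductions \cite[Sections~6.4 and~6.5]{STW}. We use none of this. The consequences of~\cite{Spe09} and~\cite{ABW07} that we need get short proofs in Corollary~\ref{cor:delta} and Proposition~\ref{prop:delta}.

\heading{Sources of the ideas}
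The objects and maps are those of~\cite{STW}, and the induction on rank and length is N.~Reading's. The Euler form was brought to sortable elements in~\cite{RS11}, and Lemma~\ref{lem:ordered} is a colored version of an ordering property from~\cite{Spe09,RS11}. Identity~\eqref{eq:howlett} is classical~\cite{How82}, and versions of Lemma~\ref{lem:euler} appear in~\cite{BW08,IT09,IS10}.

The degree imitates the unique degree in which there can be morphisms between two indecomposables in the derived category of a Dynkin quiver. Proposition~\ref{prop:pairs} is accordingly modeled on $\operatorname{Hom}_{\le0}$-configurations and silting objects~\cite{BRT12}, and Proposition~\ref{prop:dual} on their relation to each other and to aisles~\cite{KV88,KY14}. See also \cite[Chapter~9]{STW}, where $m=\infty$ is used as well. Our contribution is to observe that the numerical degree alone carries the whole proof, with no category and no crystallographic hypothesis.

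\heading{Omissions}
We do not revisit the enumeration of these families, nor their further descriptions in~\cite{STW} by shards, compatibility relations, or Artin subword complexes.

\section{Background on Coxeter groups and Artin monoids}

This section fixes notation and reviews colored roots, sorting words, and the Euler form.

\subsection{Standard facts}
The facts in this subsection are all that we assume; see~\cite{BB05,BS72}. Let $n=|S|$. Let $\Phi\supset\Phi^+$ be the root system, with simple roots $\alpha_t$ for $t\in S$, scaled so that $(\beta,\beta)=2$ for every root. The reflection in $\beta$ is $\sigma_\beta(\lambda)=\lambda-(\lambda,\beta)\beta$. A word $t_1\cdots t_p$ is reduced if and only if the roots $t_1\cdots t_{i-1}\alpha_{t_i}$ are all positive, if and only if they are distinct up to sign. The weak order on $W$ is containment of these sets of roots.

The positive Artin monoid $B^+$ is generated by $S$ subject to the braid relations. All words for an element have the same length and the same set of letters. The monoid is cancellative, and it is a lattice under the \emph{weak order}, in which $u\le v$ if $v\in uB^+$. Reduced words identify the weak order on $W$ with the interval $[e,\Delta]$, and $t\Delta=\Delta\psi(t)$ for a diagram automorphism~$\psi$. It follows that a product of $m$ elements of $[e,\Delta]$ lies below~$\Delta^m$. For $J\subseteq S$, the submonoid $B_J^+$ is a lower set and a sublattice.

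\subsection{Colored roots}
A \emph{colored root} is a symbol $x=\beta^{(k)}$ with \emph{underlying root} $|x|=\beta\in\Phi^+$ and \emph{color} $k\ge0$. We write $x^{\pm}=\beta^{(k\pm1)}$. Let $\Psi$ be the set of colored roots, and let $\Psi_J$ consist of those with underlying root in the parabolic subsystem~$\Phi_J$. A letter $t\in S$ acts by
\[
t(\alpha_t^{(k)})=\alpha_t^{(k+1)},\qquad t(\beta^{(k)})=(t\beta)^{(k)}\quad\text{for }\beta\ne\alpha_t .
\]
This map is injective and misses only $\alpha_t^{(0)}$. Any reduced word for $w\in W$ sends $\beta^{(k)}$ to $(w\beta)^{(k)}$ or $(-w\beta)^{(k+1)}$, so the braid relations hold and $B^+$ acts on~$\Psi$.

The \emph{inversion set} of $w\in B^+$ is $\inv(w)=\Psi\setminus w(\Psi)$. For any word $t_1\cdots t_p$ for~$w$, it is listed without repetition by the \emph{root sequence}, in which the $i$th letter has root $t_1\cdots t_{i-1}(\alpha_{t_i}^{(0)})$. Thus $u<w$ implies $\inv(u)\subsetneq\inv(w)$. Since the action commutes with $x\mapsto x^+$,
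\begin{equation}\label{eq:minus}
\text{if $x=w(\alpha_t^{(0)})$ has positive color, then $x^-\in\inv(w)$.}
\end{equation}
We also use words with some letters \emph{marked}. The root of a letter $t$ in such a word is $w(\alpha_t^{(0)})$, where $w$ is the product of the \emph{unmarked} letters before it.

\subsection{Sorting words}
Fix a word $c=s_1\cdots s_n$ using each letter once. Throughout,
\[
s=s_1,\qquad J=S\setminus\{s\},\qquad a=\alpha_s^{(0)},\qquad c'=s_2\cdots s_n,\qquad \ct=s_2\cdots s_ns_1 .
\]
Objects attached to $c'$ live in the parabolic system $(W_J,J)$. All our inductions start from rank zero, where there is nothing to prove.

Call a finite subword of $c^\infty=ccc\cdots$ \emph{nested} if it uses an initial segment of the occurrences of each letter. The \emph{sorting word} of $v\in B^+$ is the lexicographically first subword of $c^\infty$ with product~$v$, and $v$ is \emph{sortable} if this word is nested. Let $\Sort^\infty(c)$ be the set of sortable elements, and let $\Sort^{(m)}(W,c)=\Sort^\infty(c)\cap[e,\Delta^m]$.

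Every nested word is the sorting word of its product: an omitted letter does not occur in the rest of the word, so it cannot divide it. A nested word either avoids $s$ or begins with it, which gives the \emph{Cambrian recurrence}
\begin{equation}\label{eq:sortrec}
\Sort^\infty(c)=\Sort^\infty(c')\ \sqcup\ s\cdot\Sort^\infty(\ct).
\end{equation}
The \emph{extended word} of a sortable element is its sorting word together with the first omitted occurrence of each letter, these $n$ new letters being marked. In the two cases of~\eqref{eq:sortrec}, it is a marked $s$ followed by an extended word for~$c'$, or an unmarked $s$ followed by one for~$\ct$. By \emph{induction on $v$} we mean induction on the length of its extended word.

\subsection{The Euler form}
Let $E=E_c$ be the bilinear form for which $E(\alpha_{s_i},\alpha_{s_j})$ is $0$, $1$, or $(\alpha_{s_i},\alpha_{s_j})$ according as $i<j$, $i=j$, or $i>j$. It is nondegenerate, and $E(\lambda,\mu)+E(\mu,\lambda)=(\lambda,\mu)$. Writing $[\lambda]$ for the coefficient of $\alpha_s$ in~$\lambda$, we have
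\begin{equation}\label{eq:first}
E(\alpha_s,\lambda)=[\lambda]\qquad\text{and}\qquad E(\lambda,\alpha_s)=-[s\lambda].
\end{equation}

\begin{lemma}\label{lem:euler}
The map $1-c$ is invertible, and
\begin{equation}\label{eq:howlett}
E(\lambda-c\lambda,\mu)=(\lambda,\mu).
\end{equation}
Roots $\beta_1,\dots,\beta_n$ satisfy $\sigma_{\beta_1}\cdots\sigma_{\beta_n}=c$ if and only if $E(\beta_i,\beta_j)=0$ for all $i<j$. In that case they form a basis.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_n$ be any basis of roots, let $g=\sigma_{\beta_1}\cdots\sigma_{\beta_n}$, and let $F$ be the form built from this basis as $E$ was built from the simple roots. Applying the reflections one at a time gives $\lambda-g\lambda=\sum b_i\beta_i$ with $b_i=(\lambda-\sum_{j>i}b_j\beta_j,\beta_i)$. This says that $F(\lambda-g\lambda,\beta_i)=(\lambda,\beta_i)$. So $1-g$ is invertible, and $F$ and $g$ determine each other. The simple roots give~\eqref{eq:howlett}.

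Each of the two conditions forces the $\beta_i$ to be a basis: the first because their span contains the image of $1-c$, and the second because the matrix $E(\beta_i,\beta_j)$ is unitriangular. The conditions then read $g=c$ and $F=E$.
\end{proof}

Since $\ct=scs$ in $W$, identity~\eqref{eq:howlett} implies
\begin{equation}\label{eq:rotate}
E_c(s\lambda,s\mu)=E_{\ct}(\lambda,\mu).
\end{equation}

\section{Degrees}\label{sec:degree}

This section defines the degree and proves its invariance. We then use it to sort words by color.

\subsection{The degree and the Cambrian recurrence}

\begin{definition}
The \emph{degree} $d=d_c$ of a pair of colored roots is
\[
d(\beta^{(k)},\gamma^{(l)})=\begin{cases}
l-k&\text{if }E(\beta,\gamma)>0,\\
l-k-1&\text{if }E(\beta,\gamma)<0,\\
\text{undefined}&\text{if }E(\beta,\gamma)=0.
\end{cases}
\]
\end{definition}

An inequality such as $d(x,y)\ge0$ includes the assertion that $d(x,y)$ is defined. An equation between two degrees allows both to be undefined.

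\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\gamma\ne\alpha_s$. Then $d(\alpha_s^{(k)},\gamma^{(l)})$ is undefined if $\gamma\in\Phi_J$, and is $l-k$ otherwise. Also $d(\gamma^{(l)},\alpha_s^{(k)})$ is undefined if $\gamma\in s\Phi_J$, and is $k-l-1$ otherwise.
\item For $x,y\in\Psi$, we have $d_c(sx,sy)=d_{\ct}(x,y)$.
\item For $x,y\in\Psi_J$, we have $d_c(x,y)=d_c(sx,y)=d_c(sx,sy)=d_{c'}(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates~\eqref{eq:first}. Part (ii) is immediate from~\eqref{eq:rotate} unless exactly one of $|x|,|y|$ is~$\alpha_s$. In that case $E_{\ct}(|x|,|y|)=-E_c(|sx|,|sy|)$, so both degrees are defined or neither is. Suppose that they are, and let $x,y$ have colors $k,l$. By~\eqref{eq:first}, both degrees equal $l-k-1$ if $|x|=\alpha_s$, and both equal $l-k$ if $|y|=\alpha_s$. For (iii), the forms $E_c,E_{\ct},E_{c'}$ agree on~$\Phi_J$, while $|sx|-|x|$ is a multiple of $\alpha_s$ and $E(\alpha_s,|y|)=0$.
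\end{proof}

We will often use the following consequence of (i).
\begin{equation}\label{eq:a}
\begin{aligned}
&d(a,y)\text{ is undefined if }y\in\Psi_J,\text{ and is}\ge0\text{ otherwise};\\
&d(y,a)\text{ is undefined if }y\in s\Psi_J,\text{ and is}<0\text{ for all other }y\ne a.
\end{aligned}
\end{equation}

\subsection{Ordered sequences}
A sequence $x_1,x_2,\dots$ of colored roots is \emph{ordered} if $d(x_i,x_j)\ge0$ implies $i\le j$, and $d(x_i,x_j)<0$ implies $i>j$.

\begin{lemma}\label{lem:ordered}
The root sequence of an extended word is ordered. Hence so are those of all nested words and of~$c^\infty$. The last of these contains every colored root.
\end{lemma}

\begin{proof}
The sequence starts with $a$. It continues with a sequence for~$c'$, or with $s$ applied to a sequence for~$\ct$. The continuation avoids $a$, and it is ordered by induction and Lemma~\ref{lem:key}. Pairs involving $a$ are covered by~\eqref{eq:a}.

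If $y$ never occurs in $c^\infty$, then $y=c^j(y_j)$ for every~$j$, with $y_j=c(y_{j+1})$. The colors of the $y_j$ weakly decrease. Once they are constant, $|y_{j+1}|=c^{-1}|y_j|$. So some orbit of $c$ consists of positive roots, and its sum is a nonzero fixed vector. This contradicts Lemma~\ref{lem:euler}.
\end{proof}

If $y=s\tilde y$, then $\tilde y$ occurs in $\ct^\infty$ one position earlier than $y$ does in~$c^\infty$. By \emph{Cambrian induction on~$y$} we mean induction first on the rank and then on this position.

Order $\Psi$ totally, first by color and then by the position of $|x|^{(0)}$ in~$c^\infty$, and denote this order by~$<$. The least root of color $k$ is $\alpha_s^{(k)}$. Increasing sequences are ordered: for equal colors this is Lemma~\ref{lem:ordered}, and for different colors it is clear from the definition of~$d$.

If $x$ and $y$ appear in opposite orders in two ordered sequences, then $d(x,y)$ and $d(y,x)$ are both undefined, so $|x|\perp|y|$. Two ordered arrangements of a finite set $X\subset\Psi$ therefore differ by swaps of adjacent orthogonal roots. In particular, they give the same product of reflections $\sigma_{|x|}$, which we call $\pi(X)$.

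\begin{lemma}\label{lem:sort}
The extended word of a sortable element $v$ can be rearranged by commutations, with each letter keeping its root, so that the roots increase. The unmarked letters of color $k$ then form a reduced word for some $v_k\in[e,\Delta]$, and $v=v_0v_1v_2\cdots$.
\end{lemma}

\begin{proof}
Adjacent letters $t,r$ have underlying roots $\pm w\alpha_t$ and either $\pm w\alpha_r$ or $\pm wt\alpha_r$, for some~$w$. If these are orthogonal, then $\alpha_t\perp\alpha_r$. So $t$ and $r$ are distinct commuting letters, and swapping them changes no root. The unmarked letters of one color have distinct underlying roots, so they form a reduced word.
\end{proof}

\begin{corollary}\label{cor:delta}
The element $\Delta^m$ is sortable, and $\inv(\Delta^m)$ consists of all roots of color less than~$m$. A sortable $v$ lies below $\Delta^m$ if and only if $\inv(v)\subseteq\inv(\Delta^m)$.
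\end{corollary}

\begin{proof}
The action of $\Delta$ permutes the underlying roots and raises every color by one, which gives $\inv(\Delta^m)$. If $\inv(v)\subseteq\inv(\Delta^m)$, then $v=v_0\cdots v_{m-1}\le\Delta^m$. The converse is clear.

Now apply Lemma~\ref{lem:sort} to a power of $c$ whose inversions include $\inv(\Delta^m)$. The letters of color less than $m$ move to the front, where they form $m$ reduced words of length~$|\Phi^+|$. So their product is~$\Delta^m$. Equal letters were never swapped, so these letters came from a nested subword.
\end{proof}

\section{Noncrossing partitions and clusters}

This section describes both families by degrees, derives their Cambrian recurrences, and compares the subword and multichain models of noncrossing partitions.

\subsection{The two families as subwords}
Let $\NC^\infty(c)$ and $\Asso^\infty(c)$ consist of the $n$-element sets $X\subset\Psi$ with $\pi(X)=c$ and with $\pi(X)=c^{-1}$, respectively. Put
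\begin{align*}
\NC^{(m)}(W,c)&=\{X\in\NC^\infty(c):X\subseteq\inv(\Delta^{m+1})\},\\
\Asso^{(m)}(W,c)&=\{Z\in\Asso^\infty(c):Z\subseteq\inv(c\Delta^m)\}.
\end{align*}
Let $Q_m$ be the sorting word of $\Delta^m$. The words $Q_{m+1}$ and $cQ_m$ are nested by Corollary~\ref{cor:delta}, so their root sequences are ordered. Our two sets therefore consist of the $n$-letter subwords of the reflection sequences of $Q_{m+1}$ and $cQ_m$ with products $c$ and~$c^{-1}$. These are the facets of the complexes defined in \cite[Sections~4.2 and~5.3]{STW}.

\begin{proposition}\label{prop:pairs}
An $n$-element set $X\subset\Psi$ lies in $\NC^\infty(c)$ if and only if no distinct $x,y\in X$ have $d(x,y)\ge0$. It lies in $\Asso^\infty(c)$ if and only if no $x,y\in X$ have $d(x,y)<0$.
\end{proposition}

\begin{proof}
List $X$ as $x_1<\dots<x_n$. The first condition says that $E(|x_i|,|x_j|)=0$ for $i<j$, and the second says so for $i>j$. Apply Lemma~\ref{lem:euler}.
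\end{proof}

\subsection{The Cambrian recurrence}
A set avoiding $a$ is $sX$ for a unique~$X$. By~\eqref{eq:a}, the roots allowed alongside $a$ are those of $\Psi_J$ for a noncrossing partition, and those of $s\Psi_J$ for a cluster. Lemma~\ref{lem:key}(ii) and~(iii) now give
\begin{equation}\label{eq:rec}
\begin{aligned}
\NC^\infty(c)&=\big\{\{a\}\cup X:X\in\NC^\infty(c')\big\}\ \sqcup\ s\cdot\NC^\infty(\ct),\\
\Asso^\infty(c)&=\big\{\{a\}\cup sZ:Z\in\Asso^\infty(c')\big\}\ \sqcup\ s\cdot\Asso^\infty(\ct).
\end{aligned}
\end{equation}

\subsection{Noncrossing partitions as chains}
Let $\ell_T$ be reflection length, and write $u\le_Tw$ if $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. We have $\ell_T(c)=n$ because $1-c$ is invertible. D.~Armstrong's $m$-noncrossing partitions are the multichains $c\ge_Tw_1\ge_T\dots\ge_Tw_m$. Setting $w_i=\delta_i\cdots\delta_m$ identifies them with \emph{delta sequences}, that is, factorizations $c=\delta_0\cdots\delta_m$ with $\sum\ell_T(\delta_k)=n$.

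\begin{proposition}\label{prop:delta}
Applying $\pi$ to each color class is a bijection from $\NC^{(m)}(W,c)$ to the set of delta sequences.
\end{proposition}

\begin{proof}
Let $\delta\le_Tc$ have reflection length $p>0$. Call a set $D$ of $p$ roots of color~$0$ with $\pi(D)=\delta$ a \emph{solution} for $(\delta,c)$. Since all colors are ordered alike, it suffices to show that there is exactly one solution. We use Cambrian induction on $\beta^{(0)}$, for any $\beta$ with $\sigma_\beta\le_T\delta$.

If $s\not\le_T\delta$, then no solution for $(\delta,c)$ or for $(s\delta s,\ct)$ contains~$a$. The action of $s$ matches the two sets of solutions, and we are done by induction.

Let $s\le_T\delta$. Any shortest factorization of $\delta$ into reflections extends to one of~$c$. If it starts with~$s$, then all its other roots lie in $\Phi_J$ by Lemma~\ref{lem:euler} and~\eqref{eq:first}. So $s\delta\le_Tc'$ in~$W_J$, and the solutions containing $a$ correspond to the solutions for $(s\delta,c')$. There is exactly one.

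Suppose that a solution $\beta_1^{(0)}<\dots<\beta_p^{(0)}$ avoids~$a$. By Lemma~\ref{lem:euler}, the roots of every shortest factorization of $\delta$ span the same space, namely the left $E$-orthogonal of the roots of a fixed shortest factorization of~$\delta^{-1}c$. So we may write $\alpha_s=\sum b_i\beta_i$, and then
\[
b_i=E(\beta_i,\alpha_s)-\sum_{j<i}b_jE(\beta_i,\beta_j).
\]
These values of $E$ are all $\le0$, because $a,\beta_1^{(0)},\dots,\beta_p^{(0)}$ is ordered. Inductively every $b_i\le0$, which is absurd.
\end{proof}

\section{Sortable elements}

This section constructs the bijections for $m=\infty$, expresses them by degrees, and restricts them to finite~$m$.

\subsection{The bijections}

\begin{definition}\label{def:maps}
Let $v$ be sortable and let $t\in S$. Let $x_t$ be the root of the marked $t$ in the extended word of~$v$. If $t$ occurs in the sorting word of~$v$, let $z_t=c(y_t)$, where $y_t$ is the root of its last occurrence. Otherwise, let $z_t$ be the root $\rho_t$ of $t$ in the word~$c$. Set
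\[
\Skip(v)=\{x_t:t\in S\},\qquad\Cl(v)=\{z_t:t\in S\}.
\]
We call $x_t$ and $z_t$ \emph{partners}.
\end{definition}

Use primes and tildes for the same roots computed for $c'$ and~$\ct$. Since $c=sc'$ and $cs=s\ct$ as words, the definition gives
\begin{equation}\label{eq:maprec}
\begin{aligned}
&x_s=z_s=a,\quad x_t=x'_t,\quad z_t=sz'_t\quad(t\in J)&&\text{if }v\in\Sort^\infty(c'),\\
&x_t=s\tilde x_t,\quad z_t=s\tilde z_t\quad(t\in S)&&\text{if }v=s\tilde v.
\end{aligned}
\end{equation}
(When $v=s\tilde v$ and $s$ does not occur in $\tilde v$, we have $z_s=c(a)=s\tilde\rho_s$.)

\begin{theorem}\label{thm:infty}
The maps $\Skip$ and $\Cl$ are bijections from $\Sort^\infty(c)$ to $\NC^\infty(c)$ and to $\Asso^\infty(c)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:maprec}, both maps carry the decomposition~\eqref{eq:sortrec} to the decomposition~\eqref{eq:rec}. Induction on $v$ shows that they land in the stated sets. Cambrian induction on any element of a set $X$ in the target shows that $X$ has exactly one preimage.
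\end{proof}

\subsection{Inversion sets and root configurations}

\begin{proposition}\label{prop:dual}
Let $v$ be sortable.
\begin{enumerate}[\upshape(i)]
\item A colored root $y$ lies outside $\inv(v)$ if and only if $d(x,y)\ge0$ for some $x\in\Skip(v)$.
\item The degree $d(z_t,x_r)$ is $0$ if $t=r$, and is undefined otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $v$ and~\eqref{eq:maprec}. Suppose that $v\in\Sort^\infty(c')$. Then $\inv(v)\subset\Psi_J$, so~\eqref{eq:a} gives (i) for $y\notin\Psi_J$ and (ii) for $s\in\{t,r\}$. The other cases follow by Lemma~\ref{lem:key}(iii). Suppose instead that $v=s\tilde v$. Then $\inv(v)=\{a\}\cup s\inv(\tilde v)$, and~\eqref{eq:a} gives (i) for $y=a$. The other cases follow by Lemma~\ref{lem:key}(ii).
\end{proof}

The underlying roots of $\Skip(v)$ form a basis, and $E$ is nondegenerate. So, given $\Skip(v)$, the conditions in~(ii) determine first $|z_t|$ and then its color. In the same way, they determine $\Skip(v)$ from~$\Cl(v)$.

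Let $z_1,\dots,z_p$ be a subsequence of the root sequence of a word~$Q$. Mark the corresponding letters. Their roots $R_1,\dots,R_p$ in the marked word form the \emph{root configuration}. For a cluster in $\Asso^{(m)}(W,c)$ one takes $Q=cQ_m$.

\begin{lemma}\label{lem:config}
Suppose that $Q$ is nested and that no $d(z_i,z_j)$ is negative. Then $d(z_i,R_j)$ is $0$ if $i=j$, and is undefined otherwise.
\end{lemma}

\begin{proof}
We use induction on the rank and on the length of~$Q$. If $Q$ avoids~$s$, pass to~$c'$. If it begins with an unmarked~$s$, remove that letter and use Lemma~\ref{lem:key}(ii).

Otherwise $z_1=R_1=a$. For $j>1$ we have $z_j=s\tilde z_j$ and $R_j=\tilde R_j$, where tildes refer to $Q$ without its first letter. By~\eqref{eq:a}, $\tilde z_j\in\Psi_J$. Deleting a letter multiplies a word on the left by the reflection in its root, so
\[
|\tilde R_j|=\pm\,\sigma_{|\tilde z_2|}\cdots\sigma_{|\tilde z_{j-1}|}|\tilde z_j|\in\Phi_J .
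\]
Thus $d(a,R_j)$ and $d(z_j,a)$ are undefined. For $i,j>1$, Lemma~\ref{lem:key} gives $d_c(z_i,R_j)=d_{\ct}(\tilde z_i,\tilde R_j)$.
\end{proof}

\subsection{Restriction to finite $m$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $v$ be sortable. If $v\le\Delta^m$, then every $x_t$ has color at most $m$ by~\eqref{eq:minus}, and $\Cl(v)\subseteq\inv(c)\cup c\inv(\Delta^m)=\inv(c\Delta^m)$.

If $v\not\le\Delta^m$, then the largest inversion $y$ of $v$ has color at least $m$ by Corollary~\ref{cor:delta}. It belongs to the last unmarked letter $t$ of the word in Lemma~\ref{lem:sort}. Hence $x_t=v(\alpha_t^{(0)})=y^+\notin\inv(\Delta^{m+1})$ and $z_t=c(y)\notin\inv(c\Delta^m)$.

So the bijections of Theorem~\ref{thm:infty} restrict as claimed. They are natural by~\eqref{eq:maprec}; note that passing to $c'$ or $\ct$ never raises a color. Finally, the root configuration of $\Cl(v)$ is $\Skip(v)$, by Lemma~\ref{lem:config} and Proposition~\ref{prop:dual}(ii).
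\end{proof}

\begin{remark}
A second bijection to clusters in \cite[Section~6.8]{STW} records $y_t$ instead of~$c(y_t)$. In our labeling it is $\Cl$ followed by the permutation $c(y)\mapsto y$, $\rho_t\mapsto|\rho_t|^{(m)}$ of $\inv(c\Delta^m)=\inv(\Delta^m\psi^m(c))$. This permutation preserves clusters. Indeed, let $f$ and $g$ be the values of $\pi$ on the roots $\rho_t$ and on the roots $y$ involved. Then $f\cdot cgc^{-1}=c^{-1}$ if and only if $gf=c^{-1}$.
\end{remark}

\begin{example}
In type $A_2$, let $c=st$, $\alpha=\alpha_s$, $\beta=\alpha_t$, and $\gamma=\alpha+\beta$. The nonzero values of $E$ on distinct positive roots are $E(\alpha,\gamma)=E(\gamma,\beta)=1$ and $E(\beta,\alpha)=-1$. The element $v=stt$ has extended word $s\,t\,\underline s\,t\,\underline t$, so
\[
\Skip(v)=\{\beta^{(0)},\gamma^{(2)}\},\qquad\Cl(v)=\{\beta^{(0)},\alpha^{(2)}\}.
\]
The defined degrees out of $\Skip(v)$ are $d(\beta^{(0)},\alpha^{(l)})=l-1$, $d(\beta^{(0)},\beta^{(l)})=l$, and $d(\gamma^{(2)},\gamma^{(l)})=d(\gamma^{(2)},\beta^{(l)})=l-2$. Proposition~\ref{prop:dual}(i) returns $\inv(v)=\{\alpha^{(0)},\gamma^{(0)},\gamma^{(1)}\}$.
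\end{example}

\section{Cambrian lattices}

This section identifies the flip at $a$ with the join with~$s$. The Cambrian recurrence then yields all covers, joins, and meets, and Proposition~\ref{prop:dual}(ii) transfers the result to clusters.

\subsection{Flips of noncrossing partitions}
Let $x\in X\in\NC^\infty(c)$ and $\beta=|x|$. The \emph{increasing flip} of $X$ at $x$ \cite[Section~4.4]{STW} replaces $x$ by~$x^+$. It also replaces each $y=\gamma^{(l)}\in X$ with $x<y<x^+$ by $y^*=(\sigma_\beta\gamma)^{(l)}$ or $y^*=(-\sigma_\beta\gamma)^{(l-1)}$, according to the sign of~$\sigma_\beta\gamma$.

For such $y$ we have $E(\beta,\gamma)=0$, so $y^*\ne y$ exactly when $E(\gamma,\beta)\ne0$. In that case $E(\sigma_\beta\gamma,\gamma)=1$ and $E(\beta,\sigma_\beta\gamma)\ne0$. This gives the following description.
\begin{equation}\label{eq:flip}
\parbox{0.84\textwidth}{Apart from $x$, the roots that change are those with $d(y,x)=-1$. The new root is determined by $|y^*|=\pm\sigma_{|x|}|y|$ and $d(y^*,y)=0$. Moreover, $d(x^+,y^*)$ is defined.}
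\end{equation}
By Lemma~\ref{lem:key}, flips therefore commute with the two maps $X\mapsto\{a\}\cup X$ and $X\mapsto sX$ in~\eqref{eq:rec}. It remains to understand the flip at~$a$.

\begin{lemma}\label{lem:Xk}
For $X\in\NC^\infty(c)$ containing $a$, form $X_k$ by replacing $a$ with $\alpha_s^{(k)}$ and applying $s$ to the other roots of color less than~$k$. Then $X\mapsto X_k$ is a bijection onto the members of $\NC^\infty(c)$ containing~$\alpha_s^{(k)}$. The flip of $X_k$ at $\alpha_s^{(k)}$ is~$X_{k+1}$.
\end{lemma}

\begin{proof}
We check the condition of Proposition~\ref{prop:pairs}. By Lemma~\ref{lem:key}(i), the roots allowed alongside $\alpha_s^{(k)}$ are those of color less than $k$ in $s\Psi_J$ and those of color at least $k$ in~$\Psi_J$. Among these, a degree from a higher to a lower color is never $\ge0$, and all other degrees agree with those in $X$ by Lemma~\ref{lem:key}(iii). For the last claim, a root of $X_k$ between $\alpha_s^{(k)}$ and $\alpha_s^{(k+1)}$ has color $k$ and lies in~$\Psi_J$, and the flip applies $s$ to it.
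\end{proof}

\subsection{The join with an initial letter}

\begin{proposition}\label{prop:join}
Let $u\in\Sort^\infty(c')$ have skip set $X\in\NC^\infty(c)$, and let $v$ be the sortable element with skip set~$X_1$. Then $v=s\vee u$ in~$B^+$.
\end{proposition}

\begin{proof}
Since $a\notin X_1$, we have $s\le v$. Proposition~\ref{prop:dual}(i) and Lemma~\ref{lem:key}(iii) give $\inv(u)=\inv(v)\cap\Psi_J$. All other inversions of $v$ have color~$0$, because $d(a^+,y)\ge0$ for every $y\notin\Psi_J$ of positive color. After the rearrangement of Lemma~\ref{lem:sort}, we may therefore write
\[
u=u_0\,t_1\cdots t_p,\qquad v=v_0\,r_1\cdots r_p,\qquad v_0=u_0g\ \text{ with }g\in[e,\Delta],
\]
where the letters $t_i$ and $r_i$ have the same root.

\emph{We show that $u\le v$.} Assume that $gr_j=t_jg$ in $B^+$ for all $j<i$. Cancelling the action of $u_0t_1\cdots t_{i-1}$ from the common root of $r_i$ and $t_i$ gives $g(\alpha_{r_i}^{(0)})=\alpha_{t_i}^{(0)}$. So $gr_i=t_ig$ holds in~$W$ with both sides reduced, and hence holds in~$B^+$. By induction, $v=ug$.

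\emph{We show that $v_0=s\vee u_0$.} Otherwise $s\vee u_0\le v_0r<v_0$ in $W$ for some $r\in S$. Then $\gamma=-v_0\alpha_r$ is positive, and $\gamma^{(0)}$ is an inversion of $v$ but not of $s$ or~$u$. Thus $\gamma\ne\alpha_s$ and $\gamma\notin\Phi_J$. Compare the root $x_r\in X_1$ with $a^+\in X_1$, the least root of positive color, in the rearranged extended word of~$v$.
\begin{itemize}
\item If $x_r<a^+$, then $w\alpha_r>0$ for the prefix $w$ of $v_0$ preceding the marked~$r$. The next letter $t$ of $v_0$ differs from~$r$, so $wt\alpha_r=w\alpha_r-(\alpha_r,\alpha_t)w\alpha_t>0$. Repeating this gives $v_0\alpha_r>0$.
\item If $x_r=a^+$, then $x_r=v_0(\alpha_r^{(0)})$, so $\gamma=\alpha_s$.
\item If $x_r>a^+$, let $K=\{t:x_t>a^+\}$. Only letters of $K$ occur after the letter with root~$a^+$. So the independent roots $|x_t|$, $t\in K$, lie in the span of $\{v_0\alpha_t:t\in K\}$, and hence span it. They lie in~$\Phi_J$, so $\gamma\in\Phi_J$.
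\end{itemize}
Each case is a contradiction.

We now have $s\vee u\le v$ and $\inv(s\vee u)\supseteq\inv(v_0)\cup\inv(u)=\inv(v)$. Hence $s\vee u=v$.
\end{proof}

\subsection{Covers, joins, and meets}

\begin{proposition}\label{prop:covers}
The increasing flips of $\Skip(u)$ are exactly the skip sets of the elements covering $u$ in $\Sort^\infty(c)$. If $x\in X\in\NC^\infty(c)$ has positive color, then $X$ is the flip at $x^-$ of a member of $\NC^\infty(c)$.
\end{proposition}

\begin{proof}
The two parts of~\eqref{eq:sortrec} are a lower set and an upper set. By induction on~$u$, the covers of $u$ within its own part correspond to the flips at roots other than~$a$. If $u\in\Sort^\infty(c')$, then the only candidate for a cover in the other part is $s\vee u$, which corresponds to the flip at $a$ by Proposition~\ref{prop:join}. It is a cover: a sortable $w$ with $u\le w<s\vee u$ lies in $\Sort^\infty(c')$ and has $s\vee w=s\vee u$, so $w=u$ because $X\mapsto X_1$ is injective.

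The second claim is Lemma~\ref{lem:Xk} when $x=a^+$. Otherwise it follows from~\eqref{eq:rec} by Cambrian induction on~$x$.
\end{proof}

\begin{theorem}\label{thm:lattice}
$\Sort^\infty(c)$ is a sublattice of $B^+$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be sortable. For the join, we use induction on the rank and on the length of $u\vee v$. If both lie in $\Sort^\infty(c')$, we are done. Otherwise $u\vee v=(s\vee u)\vee(s\vee v)$. By Proposition~\ref{prop:join}, the two terms are $s\tilde u$ and $s\tilde v$ with $\tilde u,\tilde v\in\Sort^\infty(\ct)$. So $u\vee v=s(\tilde u\vee\tilde v)$ is sortable.

For the meet, we claim that among the sortable elements with a given inversion~$y$, only one is minimal. Let $w$ be minimal. Prefixes of nested words are nested, so $y$ is the root of the last letter of its sorting word, and $y^+\in\Skip(w)$.

Suppose that another $x\in\Skip(w)$ has positive color. By~\eqref{eq:minus}, $x^-$ occurs before $y$ in the root sequence of~$w$. Hence $d(x,y^+)=d(x^-,y)$ is not negative, and so it is undefined by Proposition~\ref{prop:pairs}. Now $\Skip(w)$ is the flip at $x^-$ of $\Skip(w')$ for some $w'<w$. By~\eqref{eq:flip}, this flip did not create~$y^+$. So $y^+\in\Skip(w')$ and $y\in\inv(w')$, contradicting minimality.

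Thus $y^+$ is the only root of positive color in $\Skip(w)$. This determines the delta sequence of~$w$, and Proposition~\ref{prop:delta} proves the claim.

Let $j\le u\wedge v$ be the join of all sortable elements below both $u$ and~$v$. It is sortable. By the claim, $\inv(j)\supseteq\inv(u)\cap\inv(v)\supseteq\inv(u\wedge v)$. Hence $j=u\wedge v$.
\end{proof}

\subsection{Flips of clusters}
Let $Z$ and $Z^*$ be distinct clusters with $Z\setminus\{z\}=Z^*\setminus\{z^*\}$. Some degree within $Z\cup Z^*$ is negative, since otherwise $E$ would be unitriangular on $n+1$ vectors. So $z$ and $z^*$ appear in the same order in all ordered sequences, including the root sequence of~$cQ_m$. The flip from $Z$ to $Z^*$ is \emph{increasing} if $z$ comes first, that is, if $d(z^*,z)<0$. By Lemma~\ref{lem:key}, this notion is compatible with~\eqref{eq:rec}.

\begin{proposition}\label{prop:clusterflips}
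Let $u$ and $v$ be sortable. If $v$ covers~$u$, then $\Cl(v)$ is an increasing flip of~$\Cl(u)$. If $\Cl(v)$ is an increasing flip of~$\Cl(u)$, then $u<v$.
\end{proposition}

\begin{proof}
If $u$ and $v$ lie in the same part of~\eqref{eq:sortrec}, we use induction on~$u$. Otherwise, since $a$ is the first root, either hypothesis forces $u\in\Sort^\infty(c')$ and $s\le v$.

Let $X=\Skip(u)$, and let $u[k]$ be the sortable element with skip set~$X_k$. By Lemma~\ref{lem:Xk} and Proposition~\ref{prop:covers}, $u=u[0]<u[1]<\cdots$. Put $F=\Cl(u)\setminus\{a\}\subset s\Psi_J$. Each $z\in F$ has $E(|z|,\alpha_s)=0$. So $d(z,\alpha_s^{(k)})$ is undefined, and $d(z,sx)=d(z,x)$ for $x\in\Psi_J$. Proposition~\ref{prop:dual}(ii) therefore gives
\begin{equation}\label{eq:F}
\Cl(u[k])=F\cup\{\text{the partner of }\alpha_s^{(k)}\}.
\end{equation}
If $v$ covers $u$, then $v=u[1]$, and~\eqref{eq:F} exhibits the increasing flip.

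Conversely, let $\Cl(v)=F\cup\{z^*\}$. The partner $x$ of $z^*$ satisfies $E(|z|,|x|)=0$ for the $n-1$ independent roots $z\in F$, so $x=\alpha_s^{(k)}$ for some~$k$. By Lemma~\ref{lem:Xk}, $v=w[k]$ for some $w\in\Sort^\infty(c')$. Equation~\eqref{eq:F} for $w$ shows that $\Cl(w)\setminus\{a\}=F$. Hence $w=u$, and $v=u[k]>u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:lattice}, $\Sort^{(m)}(W,c)$ is a sublattice of $[e,\Delta^m]$. It is a finite lower set of $\Sort^\infty(c)$, so its order is generated by the covers of $\Sort^\infty(c)$ that it contains. The increasing flip posets are the transitive closures of the increasing flips within $\NC^{(m)}(W,c)$ and within $\Asso^{(m)}(W,c)$. By Propositions~\ref{prop:covers} and~\ref{prop:clusterflips}, the bijections of Theorem~\ref{thm:A} turn every cover into an increasing flip, and every increasing flip goes up in the weak order. So they are isomorphisms.
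\end{proof}

\end{document}
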